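\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PECVC}{\textsc{$p$-Edge-Connected Vertex Cover}}
\DeclareMathOperator{\tc}{top}

\title{$p$-Edge-Connected Vertex Cover:\\ A Simple Single-Exponential Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einarson, Gutin, Jansen, Majumdar and Wahlstr\"om showed how to decide, in $2^{\cO(pk)}n^{\cO(1)}$ deterministic time, whether a graph has a vertex cover of size at most $k$ that induces a $p$-edge-connected subgraph. Their proof computes representative sets in a truncated direct sum of $2p+1$ matroids. We give a short, self-contained proof that uses no matroids. We express the number of packings of out-branchings as one coefficient of a product in anticommuting variables, and sum this product over all candidate solutions by a two-term recurrence. The resulting algorithm takes $2^k4^{pk}n^{\cO(1)}$ time.
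\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{vertex cover} of a graph is a set of vertices that meets every edge. A two-way branching finds one of size at most $k$, if it exists, in $2^kn^{\cO(1)}$ time, where $n$ is the number of vertices. Cygan~\cite{Cygan} obtained the same bound when the cover has to induce a connected subgraph. Einarson et al.~\cite{EGJMW} strengthened this requirement to higher connectivity and introduced the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\PECVC\\[3pt]
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\textsf{Input:} & A graph $G$ on $n$ vertices and an integer $k$.\\
\textsf{Parameter:} & $k$.\\
\textsf{Problem:} & Is there a vertex cover $C$ of $G$ such that $|C|\le k$ and $G[C]$ is $p$-edge-connected?
\end{tabular}
\end{minipage}}
\end{center}

Their first main result \cite[Theorem~1]{EGJMW} is a deterministic algorithm using $2^{\cO(pk)}n^{\cO(1)}$ time and space for every fixed $p\ge2$. They also give approximate kernels and an approximation algorithm, which we do not consider here.

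\paragraph{Our results.}
We give a simpler proof of that theorem, with an explicit bound.

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
For every $p\ge 1$, \PECVC{} can be solved deterministically in $2^k4^{pk}n^{\cO(1)}$ time and $4^{pk}n^{\cO(1)}$ space. The polynomial factors do not depend on $p$.
\end{restatable}

We keep the outer plan of~\cite{EGJMW}: guess a vertex cover $H$ contained in the solution, extend it one vertex at a time, and certify edge-connectivity by $p$ arc-disjoint out-branchings. The difficulty lies in the extension step, which has too many partial solutions to store. In~\cite{EGJMW} they are encoded as independent sets in a direct sum of graphic, partition and uniform matroids. This matroid is truncated by the algorithm of Lokshtanov et al.~\cite{LMPS}, and each table entry is pruned by the representative-set algorithm of Fomin et al.~\cite{FLPS}. An induction then shows that some extendable partial solution survives all the pruning.

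We add the partial solutions up instead of choosing among them. Each gets a weight in an exterior algebra, in such a way that a complete candidate contributes $1$ if it is valid and $0$ otherwise. Valid candidates therefore cannot cancel, and a table entry can be a single element of the algebra. We keep the algebra small by naming each vertex after its position in the solution. The algorithm only adds and multiplies, and the distributive law proves its recurrence. The one nontrivial classical result we need is Edmonds' branching theorem, whose short proof is included.

\paragraph{Related Work.}
The use of Edmonds' theorem~\cite{Edmonds} in single-exponential algorithms for $p$-edge-connectivity is due to Agrawal et al.~\cite{AMPS}. Eiben et al.~\cite{EMR} extended the algorithm of~\cite{EGJMW} to arbitrary terminal sets in graphs of bounded degeneracy. This gives the only other proof of the $2^{\cO(pk)}n^{\cO(1)}$ bound that we know, and it also rests on representative sets.

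The algebraic ingredients of our proof are known. The arc weights in~\eqref{eq:weights}, and their evaluation on a single branching, come from Abdesselam's proof of the matrix-tree theorem \cite[Section~3]{Abdesselam}, where the idea is credited to Brydges. Bodlaender et al.~\cite{BCKN} used the matrix-tree theorem to count connected subgraphs by dynamic programming, and W{\l}odarczyk~\cite{Wlodarczyk} accelerated their method with Clifford algebras. Evaluation in an exterior algebra underlies the parameterized algorithms of Brand et al.~\cite{BDH} and is also used in determinantal sieving~\cite{EKW}. Our contribution is to combine $p$ copies of these weights into a direct solution of the extension step.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls exterior algebras and Edmonds' theorem. Section~\ref{sec:fpt} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conc} closes with two questions.

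\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and Graphs}

We write $[s]=\{1,\dots,s\}$. Graphs are finite and simple. A graph is \emph{$p$-edge-connected} if it has at least two vertices and each of its cuts contains at least $p$ edges. The digraph $D_K$ is obtained from a graph $K$ by replacing each edge $ab$ with the two arcs $(a,b)$ and $(b,a)$. An \emph{out-branching} rooted at $r$ is the arc set of a spanning tree directed away from $r$. For a digraph $D$, let $d_D(X)$ be the number of arcs entering the vertex set $X$. Checking each arc separately shows that $d_D(X\cap Y)+d_D(X\cup Y)\le d_D(X)+d_D(Y)$.

\subsection{Exterior Algebra}

The \emph{exterior algebra} on generators $z_1,\dots,z_m$ is the ring of integer combinations of the $2^m$ monomials $z_{i_1}\cdots z_{i_t}$ with $t\ge0$ and $i_1<\dots<i_t$. They are multiplied using the rules $z_iz_j=-z_jz_i$ and $z_i^2=0$. A \emph{linear form} is an integer combination of generators. Linear forms also anticommute and square to zero. Hence:
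\begin{itemize}
\item a product of linear forms with a repeated factor is zero;
\item a product of two linear forms commutes with every element.
\end{itemize}
We store an element as the array of its $2^m$ coefficients. Multiplying by a generator only moves, negates or discards entries of this array.

\subsection{Existence of Disjoint Out-Branchings}

The following proof is due to Lov\'asz~\cite{Lovasz}.

\begin{proposition}[Edmonds~\cite{Edmonds}]\label{prop:edmonds}
A digraph $D$ with vertex set $V$ has $p$ pairwise disjoint out-branchings rooted at $r$ if and only if $d_D(X)\ge p$ for every nonempty $X\subseteq V\setminus\{r\}$.
\end{proposition}

\begin{proof}
Every out-branching enters every such $X$, which gives necessity. For sufficiency, by induction on $p$ it is enough to find, for $p\ge1$, one out-branching $F$ with $d_{D-F}(X)\ge p-1$ for all such $X$. We grow $F$ from $r$ arc by arc, maintaining these inequalities. Suppose that $F$ so far spans $W\ne V$. Put $d=d_{D-F}$, and call a nonempty $X\subseteq V\setminus\{r\}$ \emph{tight} if $d(X)=p-1$. We need an arc leaving $W$ that enters no tight set.

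If all tight sets lie in $W$, any arc leaving $W$ will do, and there is one as $d_D(V\setminus W)\ge1$. Otherwise let $X$ be minimal among the tight sets not contained in $W$. No arc of $F$ enters $X\setminus W$, so $d(X\setminus W)\ge p>d(X)$. Thus some arc $(u,v)$ goes from $X\cap W$ to $X\setminus W$. If it entered a tight set $Y$, we would have $d(X\cap Y)\le d(X)+d(Y)-d(X\cup Y)\le p-1$. Then $X\cap Y$ would be a tight set containing $v$ but not $u$, against the choice of $X$.
\end{proof}

For a graph $K$ on vertex set $[s]$ with $s\ge2$, let $\beta(K)$ be the number of ordered $p$-tuples of pairwise disjoint out-branchings of $D_K$ rooted at $1$. The number of arcs of $D_K$ entering $X$ is the size of the cut of $K$ defined by $X$, and every cut has a side avoiding vertex $1$. So Proposition~\ref{prop:edmonds} gives
\begin{equation}\label{eq:beta}
K\text{ is $p$-edge-connected}\iff\beta(K)>0.
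\end{equation}

\section{FPT Algorithm}\label{sec:fpt}

We first express $\beta(K)$ through a product over the edges of $K$. We then sum this product over all extensions of a given vertex cover.

\subsection{Counting Disjoint Out-Branchings}

Fix a solution size $s\ge2$. We work in the exterior algebra on the $2p(s-1)$ generators $x_{i,b},y_{i,b}$, where $i\in[p]$ and $2\le b\le s$, and we set $x_{i,1}=y_{i,1}=0$. Order the generators so that
\[
\Omega=\prod_{i=1}^p\prod_{b=2}^s x_{i,b}\,y_{i,b}
\]
is the monomial containing all of them, and let $\tc(P)$ be the coefficient of $\Omega$ in $P$. For $a,b\in[s]$ define
\begin{equation}\label{eq:weights}
w_i(a,b)=(x_{i,b}-x_{i,a})\,y_{i,b},\qquad f(a,b)=1+\sum_{i=1}^p w_i(a,b).
\end{equation}
These elements commute with everything, so their order in a product does not matter.

\begin{lemma}\label{lem:count}
For every graph $K$ on vertex set $[s]$,
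\[
\beta(K)=\tc\Big(\prod_{ab\in E(K)}f(a,b)f(b,a)\Big).
\]
\end{lemma}

\begin{proof}
When we expand the product, each arc $(a,b)$ of $D_K$ selects either $1$ or one $w_i(a,b)$. So there is one term
\[
\prod_{i=1}^p\ \prod_{(a,b)\in F_i}w_i(a,b)
\]
for each tuple $(F_1,\dots,F_p)$ of pairwise disjoint arc sets. We show that the coefficient of $\Omega$ in this term is $1$ if all $F_i$ are out-branchings rooted at $1$, and $0$ otherwise.

The term has one factor $y_{i,b}$ for each arc of $F_i$ with head $b$. Hence the coefficient is $0$ unless each $F_i$ has no arc with head $1$ and exactly one arc with head $b$ for every $b\ge2$. Assume that this holds. Following arcs backwards, we see that each $F_i$ either contains a directed cycle or is an out-branching rooted at $1$.

If some $F_i$ contains a directed cycle, the forms $x_{i,b}-x_{i,a}$ along it sum to zero. Replace one of them by minus the sum of the others and expand. Every resulting product has a repeated factor, so the term is zero.

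If $F_i$ is an out-branching, multiply its weights in order of the distance of their heads from the root. By induction, the product so far is $\prod_c x_{i,c}y_{i,c}$ over the heads $c$ already seen. Indeed, for the next arc $(a,b)$, either $x_{i,a}=0$ or $x_{i,a}$ already occurs in the product, so multiplying by $w_i(a,b)$ is the same as multiplying by $x_{i,b}y_{i,b}$. Thus the term equals $\Omega$ when all $F_i$ are out-branchings.
\end{proof}

\subsection{Single-Exponential Algorithm}

\begin{lemma}\label{lem:extend}
Given a vertex cover $H$ of $G$ and an integer $s$ with $\max\{2,|H|\}\le s\le n$, we can decide in $4^{ps}(n+p)^{\cO(1)}$ time and space whether there is a set $C\supseteq H$ of size $s$ such that $G[C]$ is $p$-edge-connected.
\end{lemma}

\begin{proof}
Number the vertices of $G$ by $1,\dots,n$ so that $H=[h]$. Since $H$ is a vertex cover, the smaller endpoint of every edge lies in $[h]$. For $v\in[n]$ and $j\in[s]$ we may therefore define
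\[
Q(v,j)=\prod_{u\in N_G(v),\ u<v}f(u,j)f(j,u).
\]
For a set $C=\{c_1<\dots<c_j\}\supseteq H$ with $j\le s$, put
\[
P(C)=Q(c_1,1)\cdots Q(c_j,j).
\]
When $|C|=s$, let $K_C$ be the graph on $[s]$ obtained from $G[C]$ by renaming each $c_a$ as $a$. The vertices of $H$ keep their names, so the factors of $Q(c_a,a)$ correspond exactly to the edges of $K_C$ with larger endpoint $a$. Thus $\tc(P(C))=\beta(K_C)$ by Lemma~\ref{lem:count}.

For $h\le v\le n$ and $h\le j\le s$, let $T(v,j)$ be the sum of $P(C)$ over all $C$ with $H\subseteq C\subseteq[v]$ and $|C|=j$. Then
\[
\tc(T(n,s))=\sum_{C\supseteq H,\ |C|=s}\beta(K_C),
\]
and by~\eqref{eq:beta} this number is positive if and only if the required set exists.

It remains to compute $T(n,s)$. We have $T(v,h)=P(H)$, and $T(h,j)=0$ for $j>h$. For $v,j>h$, splitting the sum according to whether $v\in C$ gives
\begin{equation}\label{eq:rec}
T(v,j)=T(v-1,j)+T(v-1,j-1)\,Q(v,j).
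\end{equation}
There are $\cO(n^2)$ entries, each an array of $4^{p(s-1)}$ integers. Each entry is obtained with at most one addition and $\cO(s^2)$ multiplications by an element $f(a,b)$, which is a sum of at most $2p+1$ signed monomials. Every intermediate value is a sum of at most $2^n$ products of at most $s^2$ such elements. Its coefficients are therefore at most $2^n(2p+1)^{s^2}$ in absolute value and have polynomially many bits. The bounds on time and space follow.
\end{proof}

We can now prove the main result, which we state again.

\MainTheorem*

\begin{proof}
We may assume $p<k\le n$, because a $p$-edge-connected graph has more than $p$ vertices. Start from $H=\emptyset$. As long as $|H|<k$ and some edge is uncovered, choose such an edge and branch on which of its endpoints to add to $H$. The search tree has at most $2^k$ leaves. At each leaf where $H$ is a vertex cover, apply Lemma~\ref{lem:extend} for every $s$ with $\max\{2,|H|\}\le s\le k$. Accept if one of these calls accepts.

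Every superset of a vertex cover is a vertex cover, so we accept only yes-instances. Conversely, let $C$ be a solution. Always choosing an endpoint in $C$ leads to a leaf with a vertex cover $H\subseteq C$, where the call with $s=|C|$ accepts. There are at most $k2^k$ calls, and they can reuse the same space.
\end{proof}

To output a solution, take an accepting pair $(H,s)$ and go through the vertices outside $H$, deleting each one whose removal leaves the answer in Lemma~\ref{lem:extend} positive. The remaining vertices form a solution.

\section{Conclusions}\label{sec:conc}

We have shown that the single-exponential bound for \PECVC{} follows from Edmonds' theorem, one counting identity and the recurrence~\eqref{eq:rec}. Like the algorithm of~\cite{EGJMW}, ours needs exponential space. For $p=1$ polynomial space suffices~\cite{Cygan}, and it would be interesting to achieve this deterministically in $2^{\cO(pk)}n^{\cO(1)}$ time for all $p$. Our proof also does not address the question in~\cite{EGJMW} of a single-exponential algorithm for the $p$-vertex-connected variant, since arc-disjoint out-branchings certify only edge-connectivity.

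\begin{thebibliography}{99}

\bibitem{Abdesselam}
A.~Abdesselam.
The Grassmann--Berezin calculus and theorems of the matrix-tree type.
\emph{Adv. Appl. Math.}, 33:51--70, 2004. arXiv:math/0306396.

\bibitem{AMPS}
A.~Agrawal, P.~Misra, F.~Panolan, and S.~Saurabh.
Fast exact algorithms for survivable network design with uniform requirements.
\emph{Algorithmica}, 84(9):2622--2641, 2022.

\bibitem{BCKN}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth.
\emph{Inf. Comput.}, 243:86--111, 2015.

\bibitem{BDH}
C.~Brand, H.~Dell, and T.~Husfeldt.
Extensor-coding.
In \emph{STOC}, 2018. arXiv:1804.09448.

\bibitem{Cygan}
M.~Cygan.
Deterministic parameterized connected vertex cover.
In \emph{SWAT}, 2012. arXiv:1202.6642.

\bibitem{Edmonds}
J.~Edmonds.
Edge-disjoint branchings.
In \emph{Combinatorial Algorithms}, pages 91--96, 1973.

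\bibitem{EKW}
E.~Eiben, T.~Koana, and M.~Wahlstr\"om.
Determinantal sieving.
In \emph{SODA}, 2024. arXiv:2304.02091.

\bibitem{EMR}
E.~Eiben, D.~Majumdar, and M.~S. Ramanujan.
Highly connected Steiner subgraph: parameterized algorithms and applications to hitting set problems.
arXiv:2311.02708. Preliminary version in \emph{MFCS}, 2023.

\bibitem{EGJMW}
C.~Einarson, G.~Gutin, B.~M.~P. Jansen, D.~Majumdar, and M.~Wahlstr\"om.
$p$-Edge/vertex-connected vertex cover: parameterized and approximation algorithms.
\emph{J. Comput. Syst. Sci.}, 133:23--40, 2023. arXiv:2009.08158.

\bibitem{FLPS}
F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh.
Efficient computation of representative families with applications in parameterized and exact algorithms.
\emph{J. ACM}, 63(4), 2016.

\bibitem{LMPS}
D.~Lokshtanov, P.~Misra, F.~Panolan, and S.~Saurabh.
Deterministic truncation of linear matroids.
\emph{ACM Trans. Algorithms}, 14(2), 2018.

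\bibitem{Lovasz}
L.~Lov\'asz.
On two minimax theorems in graph.
\emph{J. Combin. Theory Ser. B}, 21:96--103, 1976.

\bibitem{Wlodarczyk}
M.~W{\l}odarczyk.
Clifford algebras meet tree decompositions.
\emph{Algorithmica}, 81:497--518, 2019. arXiv:1609.07134.

\end{thebibliography}

\end{document}
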